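\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\ts}{\theta^\star}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The distribution of the Lasso:\\ Optimal rates along the whole regularization path}
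\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the design is Gaussian and the sample size $n$ is proportional to the dimension $N$, the coordinates of the Lasso behave like the output of a soft-thresholding denoiser. Miolane and Montanari bounded the error of this approximation in Wasserstein distance, uniformly over $\ell_p$ balls and over compact ranges of the regularization parameter.

We determine the exact order of this error. The worst-case squared distance is of order $N^{-p/(p+1)}$ for $p<4$, $(\log N/N)^{4/5}$ for $p=4$, and $N^{-4/5}$ for $p>4$. Deviations of size $\epsilon$ have probability $e^{-cN\epsilon}$, which is also optimal. If $n/N\neq1$, the upper bound holds for all $\lambda>0$ simultaneously, in units of the effective noise level. The risk concentrates at rate $N^{-1/2}$, uniformly over compact ranges of $\lambda$.

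The proofs replace Gordon's inequality by an identity: the law of the Lasso has an explicit, bounded density with respect to the law of the minimizer of Gordon's auxiliary problem. The identity holds in finite samples, for every signal and every invertible design covariance.
\end{abstract}

\section{Introduction}

Let $X\in\R^{n\times N}$ be a design matrix and $y\in\R^n$ a vector of responses. For $\lambda>0$, the Lasso estimator $\hth_\lambda$ minimizes
\begin{equation}\label{eq:lasso}
\mathcal L_\lambda(\theta)=\frac1{2n}\|y-X\theta\|^2+\frac\lambda n|\theta|,
\end{equation}
where $\|\cdot\|$ is the $\ell_2$ norm and $|\cdot|$ the $\ell_1$ norm. We work in the model
\begin{equation}\label{eq:model}
y=X\ts+\sigma z,\qquad X_{ij}\overset{\rm iid}\sim\cN(0,1/n),\qquad z\sim\cN(0,I_n),
\end{equation}
with $X$ and $z$ independent, $\sigma>0$, and $\delta=n/N$ fixed.

In this model $\hth_\lambda$ resembles the result of soft thresholding $\ts+\tau_*G$, where $G\sim\cN(0,I_N)$ and the noise level $\tau_*$ and the threshold solve two scalar equations~\cite{DMM,BM}. Let $\mu^*_\lambda$ be the resulting prediction for the empirical law $\hmu_{(\hth_\lambda,\ts)}$ of the pairs $(\hth_{\lambda,i},\ts_i)$. The main theorem of Miolane and Montanari~\cite{MM} states that, for $\ts$ in an $\ell_p$ ball and $a=\frac12+\frac1p$,
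\begin{equation}\label{eq:MM}
\P\Big(\sup_{\lambda\in[\lmin,\lmax]}W_2\big(\hmu_{(\hth_\lambda,\ts)},\mu^*_\lambda\big)^2\ge\epsilon\Big)
\le C\epsilon^{-\max(1,a)-1}N^{(1/p-1)_+}\exp\Big(-\frac{cN\epsilon^{2+a}}{\log^2\epsilon}\Big).
\end{equation}
This leaves open the true size of the distance, its true tail, and the behavior as $\lambda\to0$ or $\lambda\to\infty$. We answer these three questions. The right-hand side of~\eqref{eq:MM} can be replaced by $Ce^{-cN\epsilon}$ as soon as $\epsilon\ge C\varepsilon_p(N)$, where
\[
\varepsilon_p(N)=\begin{cases}N^{-p/(p+1)}&\text{if }p<4,\\ (\log N/N)^{4/5}&\text{if }p=4,\\ N^{-4/5}&\text{if }p>4.\end{cases}
\]
Neither $\varepsilon_p(N)$ nor the exponent $N\epsilon$ can be improved, and for $\delta\neq1$ the supremum can be taken over all $\lambda>0$ once the distance is measured in units of $\tau_*$. For comparison, \eqref{eq:MM} gives the rate $N^{-2p/(5p+2)}$ up to logarithms: $N^{-2/7}$ instead of $N^{-1/2}$ for $p=1$, and $N^{-1/3}$ instead of $N^{-2/3}$ for $p=2$.

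The method of~\cite{MM} compares the \emph{value} of~\eqref{eq:lasso} with that of a simpler problem. The value fluctuates by $N^{-1/2}$, so it locates the minimizer only within $N^{-1/4}$ per coordinate. We compare the \emph{minimizers} directly. From the Lasso we build a vector $\bar g_\lambda\in\R^{N+1}$ such that $\hth_\lambda$ exactly solves the simpler problem with input $\bar g_\lambda$. We then compute the law of $\bar g_\lambda$, and find that it is dominated by a multiple of the standard Gaussian measure.

Section~\ref{sec:related} discusses earlier work. The results are stated in Section~\ref{sec:results} and applied to the choice of $\lambda$ in Section~\ref{sec:appl}. Section~\ref{sec:strategy} presents the comparison identity and derives the upper bounds from it. The appendices contain the remaining proofs.

\section{Related work}\label{sec:related}

The asymptotic law of the Lasso was obtained by Bayati and Montanari~\cite{BM} through approximate message passing (AMP), and its interpolation limit was studied in~\cite{LW1}. Gordon's inequality~\cite{Gordon} was brought to this problem by Stojnic~\cite{Stojnic} and by Thrampoulidis, Oymak and Hassibi~\cite{TOH}. It underlies~\cite{MM} and the extension to correlated designs by Celentano, Montanari and Wei~\cite{CMW}. Both papers control the risk within $N^{-1/4}$, up to logarithms.

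The best earlier rate known to us is $N^{-1/3}\log N$, obtained by Li and Wei~\cite{LW2} for the risk of the AMP iterates associated with the optimally tuned Lasso. Reeves~\cite{Reeves} gives dimension-free Gaussian couplings for a bounded number of steps of first-order methods. At a fixed $\lambda$, Bellec~\cite{Bellec} compares the risk with a data-driven estimate at rate $N^{-1/2}$, and Bellec and Zhang~\cite{BZ} prove asymptotic normality of debiased coordinates. Lecu\'e and Shang~\cite{LS} determine the risk up to constant factors, outside the proportional regime as well. Non-Gaussian designs are treated in~\cite{HS,Louart,ZLTL}; our method does not cover them.

Our computation starts from a known idea. For a fixed design, Zhou~\cite{Zhou} inverted the optimality conditions to obtain the joint density of the Lasso and its subgradient; see also~\cite{ES}. Averaging over the design is a Kac--Rice computation, of the kind carried out at exponential scale for smooth empirical risks in~\cite{MBB,AMS}. What we add is that the average has a closed form, and that it equals the density of Gordon's minimizer times a Poisson weight. Our control of the path follows Rice's method of bounding a supremum by an expected variation. The transport bound is an anisotropic version of the dyadic scheme of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}.

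\section{Main results}\label{sec:results}

\subsection{Definitions}

Throughout, $N\ge2$, $Z\sim\cN(0,1)$ and $G\sim\cN(0,I_N)$. We write $\hmu_v$ for the empirical law of the entries of $v$, and $W_2$ for the quadratic Wasserstein distance. The sparsity classes are
\[
\cF_p(\xi)=\Big\{\theta:\frac1N\sum_i|\theta_i|^p\le\xi^p\Big\},\qquad \cF_0(s)=\{\theta:\|\theta\|_0\le sN\}.
\]
Let $M_s(\alpha)=s(1+\alpha^2)+(1-s)\E(|Z|-\alpha)_+^2$. The Donoho--Tanner sparsity is
$s_{\max}(\delta)=\sup\{s\in(0,1):\min_{\alpha\ge0}M_s(\alpha)<\delta\}$.

Some results allow the penalty $|\theta|$ in~\eqref{eq:lasso} to be replaced by $|A\theta|$, with $A$ invertible. The choice $A=\Sigma^{-1/2}$ describes the Lasso for a design with rows $\cN(0,\Sigma/n)$, written in the coordinates $\Sigma^{1/2}\theta$. \emph{Unless stated otherwise, $A=I$.} Let
\[
\eta(x;\alpha)=\arg\min_\theta\big\{\tfrac12\|x-\theta\|^2+\alpha|A\theta|\big\},
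\]
which is soft thresholding when $A=I$. With $\alpha=\lambda/\beta$, the equations
\begin{equation}\label{eq:fp}
\tau^2=\sigma^2+\frac1n\E\|\eta(\ts+\tau G;\alpha\tau)-\ts\|^2,\qquad
\beta=\tau\Big(1-\frac1n\E\|A\,\eta(\ts+\tau G;\alpha\tau)\|_0\Big)
\end{equation}
have a unique solution $(\tau_*,\beta_*)\in(0,\infty)^2$; see~\cite[Section 3.1]{MM} and~\cite[Section 4.1]{CMW}. It depends on $\lambda$, and so do
\[
\alpha_*=\lambda/\beta_*,\qquad \zeta_*=\beta_*/\tau_*,\qquad R_*=\delta(\tau_*^2-\sigma^2),\qquad
\theta^\circ_\lambda(g)=\eta(\ts+\tau_*g;\alpha_*\tau_*).
\]
For $(\Theta,Z)\sim\hmu_{\ts}\otimes\cN(0,1)$, we denote by $\mu_\lambda^*$ the law of $(\eta(\Theta+\tau_*Z;\alpha_*\tau_*),\Theta)$, and by $\mu^{(d)}_\lambda$ the law of $(\Theta+\tau_*Z,\Theta)$.

We fix $0<\lmin\le\lmax$ and set
\[
\Lambda=(0,\infty)\ \text{ if }\delta\ne1,\qquad \Lambda=[\lmin,\infty)\ \text{ if }\delta=1.
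\]
The positive constants $C,c$ may change from line to line. They depend only on the parameters listed in the theorem being stated or proved.

\subsection{Results}

\begin{theorem}\label{th:main}
Let $p,\xi>0$. There are $C,c>0$, depending only on $(\delta,\sigma,p,\xi)$ and, when $\delta=1$, on $\lmin$, such that for $C\varepsilon_p(N)\le\epsilon\le1$,
\[
\sup_{\ts\in\cF_p(\xi)}\P\bigg(\sup_{\lambda\in\Lambda}\frac{W_2\big(\hmu_{(\hth_\lambda,\ts)},\mu^*_\lambda\big)^2}{\tau_*(\lambda)^2}\ge\epsilon\bigg)\le Ce^{-cN\epsilon}.
\]
Moreover $\sigma\le\tau_*(\lambda)\le C(1+\lambda)$ on $\Lambda$, and $\tau_*(\lambda)\le C$ on $\Lambda$ if $p\ge2$.
\end{theorem}

The factor $\tau_*^2$ can therefore be dropped on any range bounded from above, in particular in~\eqref{eq:MM}, and on all of $\Lambda$ when $p\ge2$. The rate and the tail are optimal already for a single value of $\lambda$.

\begin{theorem}\label{th:lower}
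Let $p,\xi,\lambda>0$. There are $C,c>0$, depending only on $(\delta,\sigma,p,\xi,\lambda)$, such that for $N\ge C$:
\begin{enumerate}
\item[(a)] some $\ts\in\cF_p(\xi)$ satisfies $\P\big(W_2(\hmu_{(\hth_\lambda,\ts)},\mu^*_\lambda)^2\ge c\,\varepsilon_p(N)\big)\ge1-e^{-cN\varepsilon_p(N)}$;
\item[(b)] for $\ts=0$ and $C\varepsilon_p(N)\le\epsilon\le c$, we have $\P\big(W_2(\hmu_{(\hth_\lambda,\ts)},\mu^*_\lambda)^2\ge\epsilon\big)\ge e^{-CN\epsilon}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} is proved in Section~\ref{sec:proofs}, and Theorem~\ref{th:lower} in Appendix~\ref{app:lower}.

\begin{remark}
The lower cutoff at $\delta=1$ is necessary. Fix $n=N$ and let $\lambda\to0$. If $\tau_*$ stayed bounded along a sequence, then $\lambda=\alpha_*\tau_*\P(|\Theta/\tau_*+Z|\le\alpha_*)$ would force $\alpha_*\to0$. The first equation in~\eqref{eq:fp} would then give $\sigma/\tau_*\to0$, a contradiction. So $\tau_*\to\infty$, while $\hth_\lambda\to X^{-1}y$, and the ratio in Theorem~\ref{th:main} tends to $1$.
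\end{remark}

The next theorem also covers $\ell_0$ balls. It involves the debiased Lasso and a measure of the spread of the entries of $\ts$:
\[
\hth^d_\lambda=\hth_\lambda+\frac{X^\sT(y-X\hth_\lambda)}{1-\|\hth_\lambda\|_0/n},\qquad
\sS(\ts)=\sum_{l\in\mathbb Z}N_l^{1/5},\qquad N_l=\#\{i:l\le\ts_i<l+1\}.
\]
Always $\sS(\ts)\ge N^{1/5}$, and $\sS(\ts)\le CN\varepsilon_p(N)$ on $\cF_p(\xi)$ by Proposition~\ref{prop:match} below.

\begin{theorem}\label{th:risk}
Let $\cD$ be $\cF_p(\xi)$ with $p,\xi>0$, or $\cF_0(s)$ with $s<s_{\max}(\delta)$. There are $C,c>0$, depending only on $(\delta,\sigma,\cD,\lmin,\lmax)$, such that for all $\ts\in\cD$ and $\epsilon\in(0,1]$, with suprema over $[\lmin,\lmax]$,
\begin{align}
\P\Big(\sup_\lambda\Big\{\Big|\frac1N\|\hth_\lambda-\ts\|^2-R_*\Big|+\Big|\frac1n\|y-X\hth_\lambda\|^2-\beta_*^2\Big|\Big\}\ge\epsilon\Big)&\le Ce^{-cN\epsilon^2},\label{eq:risk}\\
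\P\Big(\sup_\lambda\Big|1-\frac1n\|\hth_\lambda\|_0-\zeta_*\Big|\ge\epsilon\Big)&\le C\sqrt N\,e^{-cN\epsilon^2}.\label{eq:sparsity}
\end{align}
If in addition $\epsilon\ge C\sS(\ts)/N$, then
\begin{equation}\label{eq:debiased}
\P\Big(\sup_\lambda\Big\{W_2\big(\hmu_{(\hth_\lambda,\ts)},\mu^*_\lambda\big)^2+W_2\big(\hmu_{(\hth^d_\lambda,\ts)},\mu^{(d)}_\lambda\big)^2\Big\}\ge\epsilon\Big)\le Ce^{-cN\epsilon}.
\end{equation}
\end{theorem}

The exponents obtained in~\cite{MM} for~\eqref{eq:risk} and~\eqref{eq:sparsity} are $N\epsilon^4$ and $N\epsilon^6$. The debiased Lasso was treated there on $\cF_4(\xi)$ only. Our last result concerns correlated designs.

\begin{theorem}\label{th:corr}
Let $A$ be invertible and $\ts\in\R^N$. Assume that $\tau_*\le\tau_{\max}$ and $\zeta_*\ge\zeta_{\min}>0$ on $[\lmin,\lmax]$. There are $C,c>0$, depending only on $(\delta,\sigma,\lmin,\lmax,\tau_{\max},\zeta_{\min})$, such that for every $1$-Lipschitz $\varphi:\R^N\to\R$ and $C\sqrt{\log N}\le t\le\sqrt N$,
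\[
\P\Big(\sup_{\lambda\in[\lmin,\lmax]}\big|\varphi(\hth_\lambda)-\E\varphi(\theta^\circ_\lambda(G))\big|\ge t\Big)\le Ce^{-ct^2}.
\]
\end{theorem}

Such bounds on $\tau_*$ and $\zeta_*$ are established in~\cite{CMW} for well-conditioned $\Sigma$, above the Donoho--Tanner transition. In the present normalization the error in~\cite{CMW} is of order $N^{1/4}$, up to logarithms. Theorems~\ref{th:risk} and~\ref{th:corr} are proved in Section~\ref{sec:proofs}. We do not claim that the prefactor in~\eqref{eq:sparsity} or the logarithm in Theorem~\ref{th:corr} is optimal.

\section{Applications}\label{sec:appl}

The tuning rule proposed in~\cite{MM} chooses a minimizer $\widehat\lambda$ over $[\lmin,\lmax]$ of
\[
\widehat\tau(\lambda)=\frac{\sqrt n\,\|y-X\hth_\lambda\|}{n-\|\hth_\lambda\|_0}.
\]
Its excess risk was bounded there by $N^{-1/6}$, up to logarithms. We obtain $\sqrt{\log N/N}$.

\begin{corollary}
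In the setting of Theorem~\ref{th:risk}, with probability at least $1-C\sqrt Ne^{-cN\epsilon^2}$,
\[
\frac1N\|\hth_{\widehat\lambda}-\ts\|^2\le\min_{\lambda\in[\lmin,\lmax]}\frac1N\|\hth_\lambda-\ts\|^2+\epsilon .
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:scalar} below, $\tau_*$ and $\zeta_*$ lie in $[c,C]$. Hence~\eqref{eq:risk} and~\eqref{eq:sparsity} show that, with the stated probability, $\delta(\widehat\tau(\lambda)^2-\sigma^2)$ is within $\epsilon/2$ of $\frac1N\|\hth_\lambda-\ts\|^2$ for every $\lambda\in[\lmin,\lmax]$.
\end{proof}

\section{Proof strategy}\label{sec:strategy}

\subsection{An exact form of Gordon's comparison}

Here $A$ is any invertible matrix and $\ts$ is arbitrary. A \emph{state} is a triple $(\theta,q,b)$ where $b>0$ and $q$ is a subgradient of $\lambda|A\cdot|$ at $\theta$. To a state we attach
\[
w=\theta-\ts,\qquad \bar w=(\sigma\sqrt n,w),\qquad T=\|\bar w\|/\sqrt n,\qquad \zeta=b/T,\qquad k=\|A\theta\|_0,
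\]
and the vector $\bar q=(q_0,q)$, where $q_0$ is defined by $\ip{\bar w}{\bar q}=-nb^2$. Let $E$ be the $k$-dimensional space of vectors $v$ such that the support of $Av$ is contained in that of $A\theta$. A subscript $E$ denotes projection on, or restriction to, $E$. We set
\[
K=I-\frac{ww^\sT}{nT^2},\qquad \omega=\frac{q_E^\sT (K_E)^{-1}q_E}{nb^2},\qquad
\Psi_\lambda(\theta,q,b)=\frac{\bar w}T+\frac{\bar q}b\in\R^{N+1}.
\]
Note that $(\sigma/T)^2I\preceq K\preceq I$, and that $\omega=0$ if and only if $k=0$. We write points of $\R^{N+1}$ as $\bar g=(g_0,g)$, and $\gamma$ is the standard Gaussian measure on $\R^{N+1}$. Define
\[
L_\lambda(\theta;\bar g)=\frac12\Big(T-\frac1n\ip{\bar g}{\bar w}\Big)_+^2+\frac\lambda n|A\theta| .
\]
This is Gordon's auxiliary cost as in~\cite[Section 5.1]{MM}, with the norm of its $n$-dimensional Gaussian vector frozen at $\sqrt n$.

\begin{lemma}\label{lem:inj}
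If $\Psi_\lambda(\theta,q,b)=\bar g$, then $\theta$ is the unique minimizer of $L_\lambda(\cdot\,;\bar g)$, and $\theta=\eta(\ts+Tg;\lambda T/b)$. The map $\Psi_\lambda$ is injective.
\end{lemma}
\begin{proof}
We have $T-\ip{\bar g}{\bar w}/n=b>0$. So the gradient of the first term of $L_\lambda$ at $\theta$ is $\frac bn(w/T-g)=-q/n$, and $\theta$ minimizes this convex function. The minimizer is unique because $T$ is strictly convex in $\theta$ and $b>0$. Then $\bar g$ and $\theta$ determine $b$, and $q=b(g-w/T)$. Finally $\ts+Tg=\theta+(T/b)q$.
\end{proof}

Let $\cG_\lambda$ be the image of $\Psi_\lambda$. By the lemma, $k,\zeta,\omega$ are functions on $\cG_\lambda$. With $r=y-X\hth_\lambda$, the triple $(\hth_\lambda,X^\sT r,\|r\|/\sqrt n)$ is a state; here $r\ne0$ for all $\lambda$, because $r=0$ would force $\hth_\lambda=0$ and $y=0$. We call $\bar g_\lambda$ its image under $\Psi_\lambda$. Thus
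\[
\hth_\lambda=\arg\min_\theta L_\lambda(\theta;\bar g_\lambda)\qquad\text{for every }\lambda>0.
\]
Let $\pi_\mu(j)=e^{-\mu}\mu^j/j!$, with $\pi_\mu(j)=0$ for $j<0$, and let $a_n=\sqrt{2n}\,\Gamma(\frac{n+1}2)(2e/n)^{n/2}\sim2\sqrt{\pi n}$.

\begin{theorem}\label{th:exact}
For all $n,N,\sigma,\lambda,\ts$ and invertible $A$, the law of $\bar g_\lambda$ has density
\begin{equation}\label{eq:density}
a_n\,\frac{\zeta\,\pi_{n\zeta}(n-k-1)+\omega\,\pi_{n\zeta}(n-k)}{\zeta+\omega}\,\mathbf 1_{\cG_\lambda}\ \le\ \frac{C_0}{\sqrt{\zeta+1/n}}\,\mathbf 1_{\cG_\lambda}
\end{equation}
with respect to $\gamma$, where $C_0$ is an absolute constant. Moreover, for every Borel map $v:\R^{N+1}\to\R^{N+1}$,
\begin{equation}\label{eq:speed}
\E\big|\ip{v(\bar g_\lambda)}{\lambda\partial_\lambda\bar g_\lambda}\big|\le C_0\int_{\cG_\lambda}\frac{\sqrt{\zeta\omega}}{\zeta+\omega}\,\frac{\|v\|}{\sqrt{\zeta+1/n}}\,d\gamma .
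\end{equation}
\end{theorem}

In particular, every event is at most $C_0\sqrt n$ times more likely for the Lasso than for Gordon's minimizer. The bound~\eqref{eq:speed} extends this to the path. Let $B^\kappa$ be the open $\kappa$-neighborhood of a set $B$.

\begin{corollary}\label{cor:path}
Let $B\subset\R^{N+1}$ be a Borel set and $\kappa\in(0,1]$.
\begin{enumerate}
\item[(a)] For an absolute constant $C_1$,
\[
\P\big(\exists\lambda\in[\lmin,\lmax]:\bar g_\lambda\in B\big)\le\frac{C_1}\kappa\Big(1+\log\frac\lmax\lmin\Big)\sup_{\lambda\in[\lmin,\lmax]}\int_{B^\kappa\cap\cG_\lambda}\frac{d\gamma}{\sqrt{\zeta+1/n}} .
\]
\item[(b)] In the setting of Theorem~\ref{th:main}, $\P(\exists\lambda\in\Lambda:\bar g_\lambda\in B)\le CN\kappa^{-1}\gamma(B^\kappa)+Ce^{-cN}$.
\end{enumerate}
\end{corollary}

Theorem~\ref{th:exact} and Corollary~\ref{cor:path} are proved in Appendix~\ref{app:exact}.

\subsection{Local stability}

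We next show that Gordon's minimizer is close to $\theta_\lambda^\circ(g)$ for typical $\bar g$. This requires the equations~\eqref{eq:fp} to be non-degenerate. We call $\lambda$ \emph{regular} if
\begin{equation}\label{eq:regular}
\zeta_*\ge c,\qquad\text{or}\qquad A=I,\ \ \tau_*\le C\ \text{ and }\ \alpha_*\ge c .
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $\cD$ be as in Theorem~\ref{th:risk} and $\ts\in\cD$. Every $\lambda\in\Lambda$ is regular and satisfies $\tau_*\le C(1+\lambda)$. If $\cD=\cF_p(\xi)$ with $p\ge2$, then $\tau_*\le C$ on $\Lambda$. These constants depend only on $(\delta,\sigma,\cD)$ and, when $\delta=1$, on $\lmin$. On $[\lmin,\lmax]$, each of $\tau_*,\alpha_*,\zeta_*$ lies in $[c,C]$, with constants that also depend on $\lmin,\lmax$.
\end{lemma}

For $\tau,\alpha>0$ and $g\in\R^N$, let
\[
W=\eta(\ts/\tau+g;\alpha)-\ts/\tau,\qquad Q=g-W .
\]
Both are $1$-Lipschitz in $g$, since $\eta$ is a proximal map. Write $\|W\|_{L^2}^2=\E\|W(G)\|^2$. For a set $\cR$ of pairs $(\tau,\alpha)$, define the $4$-Lipschitz function
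\[
\cE(\bar g)=|g_0|+\big|\|g\|-\sqrt N\big|+\sup_{(\tau,\alpha)\in\cR}\Big\{\big|\|W\|-\|W\|_{L^2}\big|+\big|\|Q\|-\|Q\|_{L^2}\big|\Big\}.
\]

\begin{proposition}\label{prop:stab}
Let $\lambda$ be regular, and let $\cR$ contain all pairs with $|\log(\tau/\tau_*)|\le1$ and $|\log(\alpha/\alpha_*)|\le1$. There are $C,c>0$, depending only on $\delta,\sigma$ and the constants in~\eqref{eq:regular}, with the following property. If $0<t\le c\sqrt N$ and $\cE(\bar g)\le t$, then $\bar g\in\cG_\lambda$ and the corresponding state satisfies
\[
\Big|\frac T{\tau_*}-1\Big|+\Big|\frac b{\beta_*}-1\Big|\le\frac{Ct}{\sqrt N},\qquad \|\theta-\theta^\circ_\lambda(g)\|\le C\tau_*t .
\]
\end{proposition}

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] If $A=I$ and $\cR=[c,C]^2$, then $\int\cE\,d\gamma\le C'$.
\item[(b)] If $A=I$, $\ts\in\cF_p(\xi)$ and $\cR=[\sigma/e,\infty)\times(0,\infty)$, then $\int\cE\,d\gamma\le C'\sqrt{\log N}$.
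\item[(c)] If $A$ is invertible and $\cR=[c,C]^2$ contains some $(\tau_*(\lambda),\alpha_*(\lambda))$, then $\int\cE\,d\gamma\le C'\sqrt{\log N}$.
\end{enumerate}
Here $C'$ depends only on $\delta,\sigma,c,C,p,\xi$.
\end{lemma}

Lemma~\ref{lem:scalar} is proved in Appendix~\ref{app:scalar}, and the other two statements in Appendix~\ref{app:gordon}.

\subsection{Proofs of the upper bounds}\label{sec:proofs}

The last ingredient concerns the denoising model only. Let
\[
\Delta(g)=\sqrt N\,W_2\big(\hmu_{(\ts,g)},\hmu_{\ts}\otimes\cN(0,1)\big),
\]
which is $1$-Lipschitz in $g$. The following is proved in Appendix~\ref{app:match}.

\begin{proposition}\label{prop:match}
For every $\ts\in\R^N$, $\E\Delta(G)^2\le C_2\sS(\ts)$ with $C_2$ absolute. If $\ts\in\cF_p(\xi)$, then $\sS(\ts)\le CN\varepsilon_p(N)$.
\end{proposition}

We use Gaussian concentration~\cite[Theorem 5.6]{BLM} in the following form. If $\Phi$ is $C$-Lipschitz and $t\ge C'(1+\int\Phi\,d\gamma)$ with $C'$ large, then the $1$-neighborhood of $\{\Phi>t\}$ has $\gamma$-measure at most $e^{-ct^2}$.

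\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\cR$ as in Lemma~\ref{lem:E}(b), $t=c_1\sqrt{N\epsilon}$ with $c_1$ small, and $B=\{\cE+\Delta>t\}$. The mean of $\cE+\Delta$ is at most $C\sqrt{N\varepsilon_p(N)}$, so $\gamma(B^1)\le e^{-ct^2}$. Since $N\epsilon\ge N^{1/5}$, Corollary~\ref{cor:path}(b) shows that, with probability at least $1-Ce^{-cN\epsilon}$, we have $\bar g_\lambda\notin B$ for all $\lambda\in\Lambda$.

On this event, fix $\lambda\in\Lambda$ and write $\bar g_\lambda=(g_0,g)$. Lemma~\ref{lem:scalar} and Proposition~\ref{prop:stab} give $\|\hth_\lambda-\theta_\lambda^\circ(g)\|\le C\tau_*t$. The map $(\vartheta,x)\mapsto(\eta(\vartheta+\tau_*x;\alpha_*\tau_*),\vartheta)$ is $\sqrt{2+\tau_*^2}$-Lipschitz, and $\tau_*\ge\sigma$. Therefore
\begin{equation}\label{eq:triangle}
\sqrt N\,W_2\big(\hmu_{(\hth_\lambda,\ts)},\mu_\lambda^*\big)\le\|\hth_\lambda-\theta^\circ_\lambda(g)\|+C\tau_*\Delta(g)\le C\tau_*t,
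\end{equation}
which is less than $\tau_*\sqrt{N\epsilon}$ for $c_1$ small. The bounds on $\tau_*$ are in Lemma~\ref{lem:scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:risk}]
By Lemma~\ref{lem:scalar} we may take $\cR=[c,C]^2$, so that $\cE$ has bounded mean. By Proposition~\ref{prop:stab}, for each $\lambda\in[\lmin,\lmax]$ we have $\zeta\ge c$ on $\{\cE\le c\sqrt N\}$, a set of measure at least $1-Ce^{-cN}$. Corollary~\ref{cor:path}(a) thus gives
\begin{equation}\label{eq:compact}
\P\big(\exists\lambda\in[\lmin,\lmax]:\bar g_\lambda\in B\big)\le C\kappa^{-1}\big(\gamma(B^\kappa)+e^{-cN}\big).
\end{equation}
Take $B=\{\cE>t\}$, $\kappa=1$ and $t=c_1\epsilon\sqrt N$. Since $\frac1N\|w\|^2=\delta(T^2-\sigma^2)$, Proposition~\ref{prop:stab} yields~\eqref{eq:risk}.

Next let $k(g;\tau,\alpha)=\#\{i:|\ts_i/\tau+g_i|>\alpha\}$ and
\[
\mathcal K(g)=\sup_{\tau>0,\ \alpha\in\R}|k(g;\tau,\alpha)-\E k(G;\tau,\alpha)|.
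\]
We are counting the independent points $(\ts_i,G_i)$ in unions of two half-planes, which form a Vapnik--Chervonenkis class. Symmetrization, Dudley's bound and the bounded differences inequality~\cite{BLM} give $\P(\mathcal K(G)>t\sqrt N)\le Ce^{-ct^2}$. As $k$ is monotone in $\alpha$ and $\E k$ is $N$-Lipschitz in $\alpha$, we have $\mathcal K(g)\le\mathcal K(g')+\sqrt N$ whenever $\|g-g'\|\le N^{-1/2}$.

Apply~\eqref{eq:compact} to $B=\{\cE>t\}\cup\{\mathcal K>t\sqrt N\}$ with $\kappa=N^{-1/2}$. The resulting probability is at most $C\sqrt Ne^{-ct^2}$ for $t\le c\sqrt N$. Outside this event, $\|\hth_\lambda\|_0=k(g;T,\lambda/b)$ by Lemma~\ref{lem:inj}, and this is within $t\sqrt N$ of the value of $\E k$ at $(T,\lambda/b)$. The function $\E k$ is $CN$-Lipschitz on $\cR$, and equals $n(1-\zeta_*)$ at $(\tau_*,\alpha_*)$. Hence $|1-\|\hth_\lambda\|_0/n-\zeta_*|\le Ct/\sqrt N$, which proves~\eqref{eq:sparsity}.

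Outside the same event,
\[
\hth^d_\lambda-\ts-\tau_*g=(T-\tau_*)g+\Big(\frac1{1-\|\hth_\lambda\|_0/n}-\frac1\zeta\Big)q
\]
has norm at most $Ct$, because $\|q\|\le\lambda\sqrt N$ and $\|g\|\le2\sqrt N$. Now add $\{\Delta>t\}$ to $B$, take $t=c_1\sqrt{N\epsilon}$, and argue as in~\eqref{eq:triangle} for both estimators. This gives~\eqref{eq:debiased}; the factor $\sqrt N$ is absorbed since $N\epsilon\ge N^{1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corr}]
Every $\lambda\in[\lmin,\lmax]$ is regular, and $\alpha_*=\lambda/(\zeta_*\tau_*)$, so we may take $\cR=[c,C]^2$. Let
\[
\Phi=\cE+\sup_{\cR}\big|\varphi(\ts+\tau W)-\E\varphi(\ts+\tau W(G))\big|.
\]
This function is $C$-Lipschitz. The net argument proving Lemma~\ref{lem:E}(c) applies to the second term as well, so the mean of $\Phi$ is at most $C\sqrt{\log N}$. Apply Corollary~\ref{cor:path}(a) to $\{\Phi>c_1t\}$ with $\kappa=1$ and $(\zeta+1/n)^{-1/2}\le\sqrt n$. Conclude by Proposition~\ref{prop:stab}, noting that $\theta^\circ_\lambda=\ts+\tau_*W$ at $(\tau_*,\alpha_*)$.
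\end{proof}

\appendix

\section{Study of the scalar equations: proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

There are constants $L\ge0$ and $s\in(0,1)$, with $\min M_s<\delta$, such that at most $sN$ entries of any $\ts\in\cD$ exceed $L$ in absolute value. For $\cF_p(\xi)$, take $s$ small and $L=\xi s^{-1/p}$. Write $M=M_s$. Then
\[
\tfrac12M'(\alpha)=s\alpha-(1-s)\E(|Z|-\alpha)_+,\qquad \tfrac12M''(\alpha)=s+(1-s)\P(|Z|>\alpha),\qquad M=\tfrac12(\alpha M'+M'').
\]
So $M$ is strictly convex, $M''$ is decreasing, and the minimizer $\alpha_0>0$ of $M$ satisfies $\frac12M''(\alpha_0)=M(\alpha_0)<\delta$.

We drop the stars on $\tau,\alpha,\zeta$. For one coordinate with $\ts_i/\tau=x$, $Q$ is the projection of $x+Z$ on $[-\alpha,\alpha]$ and $W=Z-Q$. Set
\[
d(x)=\P(|x+Z|>\alpha),\qquad m(x)=\E[WQ]=1-d(x)-\E Q^2 .
\]
We have $d(0)\le d(x)\le1$, $|d'|\le1$, $m\ge-\alpha^2$, $|m'|\le3\alpha$ and $m(0)=\alpha\E(|Z|-\alpha)_+$. By Gaussian integration by parts, \eqref{eq:fp} says that the averages of $d$ and $m$ over the coordinates are $\delta(1-\zeta)$ and $\delta(\sigma^2/\tau^2-\zeta)$. Separating the entries larger than $L$ from the others gives
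\begin{equation}\label{eq:two}
\delta(1-\zeta)\le\tfrac12M''(\alpha)+\frac L\tau,\qquad
\delta\Big(\frac{\sigma^2}{\tau^2}-\zeta\Big)\ge-\frac\alpha2M'(\alpha)-\frac{3\alpha L}\tau .
\end{equation}

We claim that, for a constant $c_0>0$ and all $\lambda\in\Lambda$,
\begin{equation}\label{eq:claim}
\zeta<c_0\quad\Longrightarrow\quad\tau\le C\ \text{ and }\ c\le\alpha\le C .
\end{equation}
If $\delta>1$, then $\zeta\ge1-1/\delta$ and we take $c_0=1-1/\delta$. Let $\delta\le1$. Choose $\alpha_1\in(0,\alpha_0)$ and $c_0>0$ such that $\frac12M''(\alpha_1)<\delta(1-c_0)-c_0$, and suppose $\zeta<c_0$. We have
\begin{equation}\label{eq:alow}
\alpha\ge c\ \text{ if }\delta<1,\qquad \alpha\ge\lmin/\tau\ \text{ if }\delta=1,
\end{equation}
because $d(0)\le\delta$ in the first case and $\lambda=\alpha\tau\zeta$ in the second.

If $\tau$ exceeds a large constant, the first inequality in~\eqref{eq:two} forces $\alpha<\alpha_1$. Hence $M'(\alpha)<M'(\alpha_1)<0$, and the second inequality gives $\alpha\le C/\tau^2$. Together with~\eqref{eq:alow}, this bounds $\tau$ by a constant, and then $\alpha\ge c$. Finally
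\[
\delta(1-c_0)\le s+\P(|Z|>\alpha-L/\sigma)\quad\text{and}\quad s<\delta(1-c_0)-c_0,
\]
so $\alpha\le C$. This proves~\eqref{eq:claim}, and hence regularity.

Suppose now $\zeta\ge c_0$. Then $m\ge-\alpha^2$ and $\alpha\le\lambda/(c_0\tau)$ give $\delta c_0\le(\delta\sigma^2+\lambda^2/c_0^2)/\tau^2$, so $\tau\le C(1+\lambda)$. If $p\ge2$, use instead $WQ\ge-|x||x+Z|$. The average of $m$ is then at least $-(\xi/\tau)\sqrt{1+\xi^2/\sigma^2}$, so $\tau\le C$.

On $[\lmin,\lmax]$ we now have $\sigma\le\tau\le C$. Also $\zeta\ge c$: when $\zeta<c_0$ this follows from $\zeta=\lambda/(\alpha\tau)$ and~\eqref{eq:claim}. Since $\zeta\le1$, it follows that $\alpha=\lambda/(\zeta\tau)\in[c,C]$. \qed

\section{Study of Gordon's optimization problem}\label{app:gordon}

\subsection{Proof of Proposition~\ref{prop:stab}}

Let $x=(\log\tau,\log\beta)$, with $\alpha=\lambda/\beta$ and, in this proof, $\zeta=\beta/\tau$. The point $x_*$ corresponds to $(\tau_*,\beta_*)$. Define $F=(F_1,F_2)$ by
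\[
F_1(x)=\frac{\sigma^2}{\tau^2}+\frac{\|W\|^2}n-1,\qquad F_2(x)=\zeta+\frac{\ip Wg}n+\frac{\sigma g_0}{\tau\sqrt n}-1,
\]
and let $\bar F=\int F\,d\gamma$. If $F(x)=0$, then $(\ts+\tau W,\beta Q,\beta)$ is a state with $T=\tau$, and $\Psi_\lambda$ maps it to $\bar g$. Gaussian integration by parts shows that $\bar F(x)=0$ is the system~\eqref{eq:fp}, so $x_*$ is the only zero of $\bar F$.

\medskip\noindent\emph{Step 1: derivatives.} Let $P$ be the projector on the space $E$ attached to $\ts+\tau W$, and $P^\perp=I-P$. For a fixed sign pattern, the vectors $\tau P^\perp W$ and $\beta PQ$ do not depend on $x$. So $W$ is continuous and piecewise smooth in $x$, with
\begin{equation}\label{eq:dW}
\partial_1W=-P^\perp W,\qquad\partial_2W=PQ .
\end{equation}
By Gr\"onwall's lemma, on $\{\|x-x_*\|\le R\}$,
\begin{equation}\label{eq:gron}
\|W\|+\|Q\|+\|\partial_xW\|\le C_R\big(\|W(x_*)\|+\|g\|\big),\qquad\text{and}\qquad\E\|W(x_*)\|^2\le n .
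\end{equation}
By dominated convergence, $\bar F$ is $C^1$. Put
\[
U=\frac{\sigma^2}{\tau^2}+\frac{\E\|P^\perp W\|^2}n,\qquad V=\frac{\E\|PQ\|^2}n,\qquad Y=\frac{\E\ip{PW}Q}n,
\]
and $D=\bar F_2-\bar F_1$. Since $g=W+Q$,
\begin{equation}\label{eq:D}
D=\zeta+Y+\frac{\E\ip{P^\perp W}Q}n-\frac{\sigma^2}{\tau^2}.
\end{equation}
From~\eqref{eq:dW} and~\eqref{eq:D},
\[
\nabla\bar F=\begin{pmatrix}-2U&2Y\\ Y-U-D&\zeta+V+Y\end{pmatrix},\qquad
-\tfrac12\det\nabla\bar F=U(\zeta+V)+Y^2-YD .
\]
By~\eqref{eq:gron}, the entries are bounded by $C$ when $\|x-x_*\|\le1$. In particular $\|\bar F(x)\|\le C\|x-x_*\|$ there.

\medskip\noindent\emph{Step 2: non-degeneracy.} We claim that $|\det\nabla\bar F|\ge c$ on a disc of constant radius $\epsilon_0$ around $x_*$. On this disc $|D|\le C\epsilon_0$, so it suffices to bound $U(\zeta+V)+Y^2$ from below.

Suppose $\zeta_*\ge c$. By~\eqref{eq:D} and the Cauchy--Schwarz inequality, $|\zeta+Y|\le|D|+C\sqrt U$. Hence $|Y|\ge\zeta/2$ or $U\ge c\zeta^2$, and either suffices.

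In the other case of~\eqref{eq:regular} we may assume $\zeta_*\le1/8$. On the disc, $U\ge\sigma^2/\tau^2\ge c$, and since $A=I$,
\[
V=\frac{\alpha^2}n\E\operatorname{tr}P=\alpha^2(1-\zeta+\bar F_2)\ge c.
\]
This proves the claim, and so $\|(\nabla\bar F)^{-1}\|\le C$ on the disc.

\medskip\noindent\emph{Step 3: locating the zero of $F$.} Let $\|x-x_*\|\le\epsilon_1$, with $\epsilon_1$ a small constant. Solve $x'(u)=-\nabla\bar F(x(u))^{-1}\bar F(x)$ for $u\in[0,1]$, starting from $x$. The speed is at most $C\|\bar F(x)\|$, so the curve stays in the disc of Step 2. It ends at a zero of $\bar F$, that is, at $x_*$. Therefore
\[
\|x-x_*\|\le C\|\bar F(x)\|\qquad\text{whenever }\|x-x_*\|\le\epsilon_1 .
\]
Now suppose $\cE(\bar g)\le t\le c\sqrt N$. Since $2\ip Wg=\|W\|^2+\|g\|^2-\|Q\|^2$, we have $\|F-\bar F\|\le Ct/\sqrt N$ on the unit disc around $x_*$. So $\|F-\bar F\|<\|\bar F\|$ on the circle of radius $C't/\sqrt N\le\epsilon_1$, for a large constant $C'$. The degree of $\bar F$ on this circle is $\pm1$, because $x_*$ is its only zero and is non-degenerate. Hence $F$ has a zero inside the circle. By Lemma~\ref{lem:inj} this zero gives the state of $\bar g$, which proves the bounds on $T$ and $b$. The bound on $\theta=\ts+\tau W$ follows from~\eqref{eq:gron}. \qed

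\subsection{Proof of Lemma~\ref{lem:E}}

The first two terms of $\cE$ have bounded mean. We treat $W$; the argument for $Q$ is the same.

(a) On $\cR$ we have $|Q_i|\le\alpha$ and $|W_i|\le|g_i|+\alpha$. By~\eqref{eq:dW}, $W_i^2$ is bounded by $C(1+g_i^2)$, and is $C(1+g_i^2)$-Lipschitz in $(\tau,\alpha)$. Symmetrization and Dudley's bound on a planar box give
\[
\E\sup_\cR\big|\|W\|^2-\|W\|_{L^2}^2\big|\le C\sqrt N.
\]
It remains to divide by $\|W\|_{L^2}\ge c\sqrt N$. This lower bound holds because $\E W_i^2\ge\E(|Z|-\alpha)_+^2$. For $Q$, use $\E Q_i^2\ge\E\min(Z^2,\alpha^2)$.

(b), (c) For fixed $(\tau,\alpha)$, the function $\|W\|-\|W\|_{L^2}$ is $1$-Lipschitz in $g$, and has mean in $[-1,0]$ by Poincar\'e's inequality. The maximum of its absolute value over $N^C$ pairs therefore has mean at most $C\sqrt{\log N}$. It suffices to find $N^C$ pairs that approximate $W$ uniformly on $\cR$, with an error bounded in $L^2$.

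In case (c), a grid of mesh $1/N$ works by~\eqref{eq:gron}. In case (b), $\|\ts\|\le\xi N^{1/2+1/p}$, and $W$ is Lipschitz in $1/\tau$ and $\alpha$ with constants $\|\ts\|$ and $\sqrt N$. This handles $\alpha\le\alpha_2:=e\|\ts\|/\sigma+N$. For $\alpha>\alpha_2$, replacing $\alpha$ by $\alpha_2$ changes $W_i$ by at most $(|g_i|-N)_+$. \qed

\section{The exact law of the Lasso}\label{app:exact}

\subsection{Proof of Theorem~\ref{th:exact}}

Almost surely the columns of $XA^{-1}$ are in general position. Then, for every $\lambda$, the minimizer is unique and $X$ is injective on $E$. The path is continuous and piecewise linear, with finitely many pieces~\cite{Tib}.

Let $\bar X=[-z/\sqrt n,\,X]$. For the state of the Lasso, $r=-\bar X\bar w$ and $\bar q=\bar X^\sT r$. With $u=r/\|r\|$, this gives
\begin{equation}\label{eq:gbar}
\frac{\bar g_\lambda}{\sqrt n}=\frac{\bar w}{\|\bar w\|}+\bar X^\sT u .
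\end{equation}

Fix a sign vector $s\in\{-1,0,1\}^N$ with $k\le n$ nonzero entries. It determines $E$. The states with $\operatorname{sign}(A\theta)=s$ are described as follows: $\theta$ lies in an open cone of $E$, the vector $q_E=\lambda(A^\sT s)_E$ is fixed, $q_{E^\perp}$ lies in a parallelepiped of $E^\perp$, and $b>0$. We use $(\theta,q_{E^\perp},b)$ as coordinates on this set $\mathcal P_s$ of states. Let $J=X_E^\sT X_E$, and let $f\ge0$ be a measurable function of $\bar X$.

\medskip\noindent\emph{Step 1: change of variables.} For fixed $X$, each $z$ has a unique representation $\sigma z=Xw+r$ with $\theta\in E$ and $X_E^\sT r=q_E$. In these variables
\[
dz=\sigma^{-n}\sqrt{\det J}\,d\theta\,d\mathcal H^{n-k}(r),
\]
where $\mathcal H$ denotes Hausdorff measure. The Lasso has sign vector $s$ exactly when $(\theta,X^\sT r,\|r\|/\sqrt n)\in\mathcal P_s$. On the manifold $\{(X_E,r):X_E^\sT r=q_E,\ r\ne0,\ \det J\ne0\}$, the coarea formula gives
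\[
dX_E\,\frac{d\mathcal H^{n-k}(r)}{\sqrt{\det J}}=dr\,\frac{d\mathcal H^{(n-1)k}(X_E)}{\|r\|^k}.
\]
Indeed, each side is the surface measure divided by the Jacobian of $(X_E,r)\mapsto X_E^\sT r$. For deterministic $r$ we have $X^\sT r\sim\cN(0,b^2I_N)$, with $b=\|r\|/\sqrt n$. Writing $\phi_n$ for the standard Gaussian density on $\R^n$, we obtain
\[
\E[f;\,s]=\int\frac{e^{-\|q\|^2/2b^2}}{(2\pi b^2)^{N/2}}\;\E\Big[\sigma^{-n}\phi_n\Big(\frac{Xw+r}\sigma\Big)\,f\det J\ \Big|\ X^\sT r=q\Big]\,d\theta\,dq_{E^\perp}\,dr .
\]
The left side is restricted to the event that the sign vector is $s$, and the integral to $(\theta,q,b)\in\mathcal P_s$.

\medskip\noindent\emph{Step 2: integrating the design.} Under the conditioning, $X=uq^\sT/(\sqrt nb)+X'$, where $X':\R^N\to u^\perp$ has i.i.d.\ $\cN(0,1/n)$ entries. The component of $z=(Xw+r)/\sigma$ along $u$ is $-q_0/b$. Hence
\[
\sigma^{-n}\phi_n(z)=\sigma^{-1}\phi_1(q_0/b)\cdot\sigma^{-(n-1)}\phi_{n-1}(X'w/\sigma).
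\]
The last factor has expectation $(2\pi T^2)^{-(n-1)/2}$. Weighting by it turns the covariance of the rows of $X'$ into $\frac1n(I+\frac{ww^\sT}{n\sigma^2})^{-1}=K/n$. Equivalently,
\[
\bar X=\frac{u\bar q^\sT}{\sqrt nb}+H,
\]
where $H\bar w=0$ and $H:\bar w^\perp\to u^\perp$ has i.i.d.\ $\cN(0,1/n)$ entries. Passing to polar coordinates in $r$, with $u$ uniform on the sphere and $c_n=2(n/2)^{n/2}/\Gamma(n/2)$,
\begin{equation}\label{eq:KR}
\E[f;\,s]=\int_{\mathcal P_s}\frac{c_n\,\zeta^{n-1}\,e^{-\|\bar q\|^2/2b^2}}{\sigma\,b^N(2\pi)^{N/2}}\;\E_{u,H}[f\det J]\;d\theta\,dq_{E^\perp}\,db .
\end{equation}

\medskip\noindent\emph{Step 3: the determinant.} Let $j=n-k$ and $d_k=n!/(j!\,n^k)$, and suppose $k\ge1$. View $E$ as a subspace of $\{0\}\times\R^N$, and let $\Pi$ be the projector on $\bar w^\perp$. It maps $E$ bijectively onto $E'=\Pi E$, with Gram matrix $K_E$. Let $a\in E'$ be defined by $\ip a{\Pi x}=\ip{q_E}x/(\sqrt nb)$ for all $x\in E$, so that $\|a\|^2=\omega$. On $E$,
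\[
J=\Pi^\sT J'\Pi,\qquad J'=aa^\sT+H_{E'}^\sT H_{E'} .
\]

Put $e_1=a/\|a\|$. Let $h=He_1$, and let $H_2$ and $H_3$ be the restrictions of $H$ to $E'\ominus e_1$ and to $\bar w^\perp\ominus E'$. These three are independent. Regress $h$ on $H_2$:
\[
h=H_2\mathsf c+h^\perp,\qquad H_2^\sT h^\perp=0,\qquad \rho=\|h^\perp\|^2 .
\]
Then
\begin{equation}\label{eq:schur}
\det J=\det K_E\,\det(H_2^\sT H_2)\,(\omega+\rho),\qquad J'^{-1}a=\frac{\sqrt\omega}{\omega+\rho}\,(e_1-\mathsf c).
\end{equation}
By Gram--Schmidt, $\E\det(H_2^\sT H_2)=\prod_{l=1}^{k-1}(1-l/n)=d_k$. Let $\E'$ denote expectation with the weight $\det(H_2^\sT H_2)/d_k$. Under $\E'$, as under $\E$, we have $n\rho\sim\chi^2_j$. For $k=0$ we set $\rho=1$ and $\E'=\E$. In all cases
\[
\E_{u,H}[f\det J]=d_k\det K_E\;\E'[(\omega+\rho)f],\qquad \E'\rho=j/n.
\]

\medskip\noindent\emph{Step 4: the Jacobian of $\Psi_\lambda$.} Differentiate $g=w/T+q/b$ and $\ip{\bar g}{\bar w}=n(T-b)$:
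\[
dg=\frac{K\,dw}T+\frac{dq}b-\frac{q\,db}{b^2},\qquad \sigma\sqrt n\,dg_0+\ip w{dg}=-n\,db-\frac{\ip q{dw}}b .
\]
Here $dw\in E$ and $dq\in E^\perp$. So the absolute Jacobian of $\Psi_\lambda$ on $\mathcal P_s$ is
\[
\frac{\sqrt n}\sigma\,b^{k-N}\det\begin{pmatrix}K_E/T&-q_E/b^2\\ q_E^\sT/(nb)&1\end{pmatrix}
=\frac{\sqrt n}{\sigma b^N}\,\zeta^{k-1}(\zeta+\omega)\det K_E .
\]
Also $\|\bar g\|^2=n-2n\zeta+\|\bar q\|^2/b^2$. Since $\Psi_\lambda$ is injective, we can change variables to $\bar g$ in~\eqref{eq:KR} and sum over $s$. This gives
\begin{equation}\label{eq:master}
\E f=\int_{\cG_\lambda}\frac{a_n\,\pi_{n\zeta}(n-k)}{\zeta+\omega}\;\E'\big[(\omega+\rho)f\big]\,d\gamma,
\end{equation}
where the integrand is zero if $k>n$. The constant comes out as $c_n\sqrt{2\pi/n}\,e^{n/2}n!/n^n$, which equals $a_n$ by the duplication formula. If $f$ is a function of $\bar g_\lambda$, then $\E'\rho=j/n$ and $j\pi_\mu(j)=\mu\pi_\mu(j-1)$ give the density in~\eqref{eq:density}.

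The Poisson characteristic function has modulus $e^{-\mu(1-\cos x)}$. Fourier inversion therefore gives, with absolute constants,
\begin{equation}\label{eq:poisson}
\pi_\mu(j)\le\frac C{\sqrt{1+\mu}},\qquad|\pi_\mu(j)-\pi_\mu(j-1)|\le\frac C{1+\mu}.
\end{equation}
The first bound and $a_n\le C\sqrt n$ give the inequality in~\eqref{eq:density}.

\medskip\noindent\emph{Step 5: the velocity.} The boundary of $\mathcal P_s$ is negligible in~\eqref{eq:KR}, so almost surely the sign vector is constant near $\lambda$. Let a dot denote $\lambda\partial_\lambda$. If $k=0$ the velocity vanishes. Otherwise $J\theta=X_E^\sT y-q_E$ gives $\dot\theta=-J^{-1}q_E$, that is, $\Pi\dot\theta=-\sqrt nb\,J'^{-1}a$. The derivative of $\bar w/\|\bar w\|$ is then $-\zeta J'^{-1}a$, and $\dot u=HJ'^{-1}a$. As $\dot u\perp u$, we have $\bar X^\sT\dot u=H^\sT\dot u$. By~\eqref{eq:gbar} and~\eqref{eq:schur},
\[
\dot{\bar g}_\lambda=\frac{\sqrt{n\omega}}{\omega+\rho}\Big((\rho-\zeta)e_1+\zeta\,\mathsf c+H_3^\sT h^\perp\Big).
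\]
The denominator cancels the weight $\omega+\rho$ in~\eqref{eq:master}.

Let $\mu=n\zeta$ and let $v$ be a fixed unit vector. Under $\E'$, the three terms in the bracket are uncorrelated, and we bound their second moments in the direction $v$.
\begin{itemize}
\item We have $\E'(\rho-\zeta)^2=((j-\mu)^2+2j)/n^2$.
\item Given $H_2$, we have $\mathsf c\sim\cN(0,(nH_2^\sT H_2)^{-1})$. The cofactor formula and rotation invariance give $\E'(H_2^\sT H_2)^{-1}=(d_{k-1}/d_k)I=\frac n{j+1}I$. So $\E'\ip v{\zeta\mathsf c}^2\le\mu^2/(n^2(j+1))$.
\item Given $h^\perp$, we have $H_3^\sT h^\perp\sim\cN(0,\frac\rho nI)$. So $\E'\ip v{H_3^\sT h^\perp}^2\le j/n^2$.
\end{itemize}
The three terms lie in orthogonal subspaces. Hence the Cauchy--Schwarz inequality gives
\[
\E'\big[(\omega+\rho)|\ip v{\dot{\bar g}_\lambda}|\big]\le\sqrt{\omega/n}\;\Xi^{1/2},\qquad \Xi=(j-\mu)^2+2j+\frac{\mu^2}{j+1}.
\]
Finally, by~\eqref{eq:poisson},
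\[
\pi_\mu(j)^2\,\Xi=\mu^2\big(\pi_\mu(j-1)-\pi_\mu(j)\big)^2+2\mu\,\pi_\mu(j)\pi_\mu(j-1)+\mu\,\pi_\mu(j)\pi_\mu(j+1)\le\frac{C\mu}{1+\mu}.
\]
Substituting in~\eqref{eq:master} proves~\eqref{eq:speed}. \qed

\subsection{Uniform control over $\lambda$: proof of Corollary~\ref{cor:path}}

By mollifying a function of the distance to $B$, we get a $C^1$ function $\Phi$ with $\mathbf 1_B\le\Phi\le\mathbf 1_{B^\kappa}$ and $\|\nabla\Phi\|\le3\kappa^{-1}\mathbf 1_{B^\kappa}$. The curve $\lambda\mapsto\bar g_\lambda$ is continuous and piecewise smooth. So for $0\le\lambda_0<\lambda_1$,
\begin{equation}\label{eq:rice}
\sup_{\lambda_0<\lambda\le\lambda_1}\Phi(\bar g_\lambda)\le\Phi(\bar g_{\lambda_1})+\int_{\lambda_0}^{\lambda_1}\big|\ip{\nabla\Phi(\bar g_\lambda)}{\lambda\partial_\lambda\bar g_\lambda}\big|\frac{d\lambda}\lambda .
\end{equation}
Taking expectations and using Theorem~\ref{th:exact}, with $\chi:=\sqrt{\zeta\omega}/(\zeta+\omega)\le\frac12$, proves (a).

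For (b), recall that the singular values of an $m\times m'$ standard Gaussian matrix, $m\ge m'$, lie within $\sqrt{m'}+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$~\cite{DS}. With probability at least $1-Ce^{-cN}$, we therefore have $\|X^\sT y\|_\infty\le\lambda_1:=N^C$. For $\lambda\ge\lambda_1$ the Lasso is zero and $\bar g_\lambda$ is constant. When $\delta=1$, (b) now follows from (a).

When $\delta\ne1$, we claim that with probability at least $1-Ce^{-cN}$,
\begin{equation}\label{eq:chi}
\chi\le C\sqrt{n\lambda}\qquad\text{for all }\lambda>0 .
\end{equation}
We may assume $k\ge1$ and $\lambda\le1$.

If $\delta<1$, we have $\|X^\sT x\|\ge c\|x\|$ for all $x$. Hence $c\sqrt nb\le\|q\|\le\lambda\sqrt N$, that is, $b\le C\lambda$. So $\zeta\le C\lambda$ and $\omega\ge\lambda^2/(nb^2)\ge c/n$, and $\chi\le\sqrt{\zeta/\omega}\le C\sqrt{n\lambda}$.

If $\delta>1$, we have $\|\bar Xx\|\ge c\|x\|$ for all $x$. Hence $\zeta=\|\bar X\bar w\|/\|\bar w\|\ge c$ and $\omega\le\lambda^2/(\delta\sigma^2\zeta^2)$. So $\chi\le\sqrt{\omega/\zeta}\le C\lambda$. This proves~\eqref{eq:chi}.

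On the event~\eqref{eq:chi}, we may replace $\nabla\Phi$ in~\eqref{eq:rice} by $v=\mathbf 1\{\chi\le C\sqrt{n\lambda}\}\nabla\Phi$, which is a function of $\bar g_\lambda$. By Theorem~\ref{th:exact}, the expectation of the resulting right-hand side, with $\lambda_0=0$, is at most
\[
\frac{C\sqrt n}\kappa\,\gamma(B^\kappa)\Big(1+\int_0^{\lambda_1}\min(1,\sqrt{n\lambda})\frac{d\lambda}\lambda\Big)\le\frac{C\sqrt n\log N}\kappa\,\gamma(B^\kappa).
\]
This proves (b). \qed

\section{Empirical distribution in the denoising model: proof of Proposition~\ref{prop:match}}\label{app:match}

Let $\sC$ be the quadratic transport cost between measures of equal mass. It is subadditive, and $\sqrt\sC$ is a metric. Write $\gamma_1=\cN(0,1)$. By subadditivity and translation, the first claim reduces to the following. For $\vartheta_1,\dots,\vartheta_m\in[0,1)$,
\begin{equation}\label{eq:unit}
\E\,\sC(\nu,\bar\nu)\le Cm^{1/5},\qquad\nu=\sum_{i\le m}\delta_{(\vartheta_i,G_i)},\quad\bar\nu=\sum_{i\le m}\delta_{\vartheta_i}\otimes\gamma_1 .
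\end{equation}
Constants in the proof of~\eqref{eq:unit} are absolute.

\medskip\noindent\emph{Partitions.} Let $d_0$ be the least positive integer with $2^{5d_0}\ge m$. For $d\ge0$, put $\ell=d-d_0$, and let $\mathcal I_d$ be the partition of $[0,1)$ into intervals of length $2^{-d}$. Define a partition $\mathcal J_d$ of $\R$ as follows. For each integer $t\ge\max(0,-\ell)$, cut each of $[t,t+1)$ and $[-t-1,-t)$ into $4^{\ell+t}$ equal intervals. If $\ell<0$, add the central cell $[\ell,-\ell)$. Each cell of $\mathcal J_d$ is a union of at most four cells of $\mathcal J_{d+1}$. Summing over $t$,
\begin{align}
\sum_{J\in\mathcal J_d}\min(1,|J|^2)&\le C\min(1,4^{-\ell}),\label{eq:J1}\\
\sum_{J\in\mathcal J_d}\sqrt{\gamma_1(J)(1-\gamma_1(J))}&\le C\sum_{t\ge\max(0,-\ell)}2^{\ell+t}e^{-t^2/4}\le C\min(2^\ell,4^\ell).\label{eq:J2}
\end{align}
Let $m_I$ be the number of $\vartheta_i$ in $I$, let $\mu_I$ be their empirical law, and let $\gamma_J$ be $\gamma_1$ conditioned on $J$. Define
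\[
\nu_{d,d'}=\sum_{I\in\mathcal I_d}\sum_{J\in\mathcal J_{d'}}\nu(I\times J)\,\mu_I\otimes\gamma_J .
\]
As $d\to\infty$, $\sC(\nu_{d,d},\nu)\to0$ uniformly in $G$. We go from $\bar\nu$ to $\nu$ through these measures.

\medskip\noindent\emph{First step.} To pass from $\bar\nu$ to $\nu_{0,0}$, leave the common mass in place, move the rest in the second coordinate, and use $(x-x')^2\le2x^2+2x'^2$. The expected discrepancy of a cell $J$ is at most $2m\min(\gamma_1(J),1-\gamma_1(J))$. Thus
\[
\E\,\sC(\bar\nu,\nu_{0,0})\le4m\,\E\big[(1+Z^2)\mathbf 1_{|Z|\ge d_0}\big]\le C .
\]

\medskip\noindent\emph{Horizontal steps.} To pass from $\nu_{d,d}$ to $\nu_{d+1,d}$, move mass in the first coordinate only, inside each $I\times J$, by at most $2^{-d}$. For a half $I'$ of $I$, the discrepancy $\nu(I'\times J)-\nu(I\times J)m_{I'}/m_I$ is centered, with variance at most $m_{I'}\gamma_1(J)(1-\gamma_1(J))$. Since $\sum_{I'}\sqrt{m_{I'}}\le\sqrt{2^{d+1}m}$, \eqref{eq:J2} gives
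\[
\E\,\sC(\nu_{d,d},\nu_{d+1,d})\le C4^{-d}\sqrt{2^dm}\,\min(2^\ell,4^\ell)\le C2^{d_0}2^{-|\ell|/2}.
\]

\medskip\noindent\emph{Vertical steps.} If a probability measure $\mu$ has Poincar\'e constant $C_P$ and $f\mu$ is a probability measure, then $W_2(\mu,f\mu)^2\le4C_P\operatorname{Var}_\mu f$. This follows from the inequality $W_2(\mu,\mu')\le2\|\mu-\mu'\|_{\dot H^{-1}(\mu)}$ of~\cite{Peyre}. For $\gamma_J$ we have $C_P\le\min(1,|J|^2)$, by the Brascamp--Lieb and Payne--Weinberger inequalities.

To pass from $\nu_{d+1,d}$ to $\nu_{d+1,d+1}$, move mass in the second coordinate inside each $I\times J$. Given $\nu(I\times J)\ge1$, the counts in the subcells of $J$ are multinomial. So $\nu(I\times J)\operatorname{Var}_{\gamma_J}f$ is Pearson's statistic on at most four cells, and has mean at most $3$. By~\eqref{eq:J1},
\[
\E\,\sC(\nu_{d+1,d},\nu_{d+1,d+1})\le C2^d\min(1,4^{-\ell})\le C2^{d_0}2^{-|\ell|}.
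\]
The square roots of these bounds are summable in $d$, and $2^{d_0}\le2m^{1/5}$. Minkowski's inequality gives~\eqref{eq:unit}.

\medskip\noindent\emph{The case of $\ell_p$ balls.} On $\cF_p(\xi)$ we have $\sum_lN_l(1+|l|)^p\le CN$. Let $R=N^{1/(p+1)}$. Then $\sum_{|l|>R}N_l^{1/5}\le\sum_{|l|>R}N_l\le CR$, and by H\"older's inequality
\[
\sum_{|l|\le R}N_l^{1/5}\le CN^{1/5}\Big(\sum_{|l|\le R}(1+|l|)^{-p/4}\Big)^{4/5}.
\]
The last expression is at most $CR$, $CN^{1/5}(\log N)^{4/5}$ or $CN^{1/5}$, according as $p<4$, $p=4$ or $p>4$. \qed

\section{Lower bounds: proof of Theorem~\ref{th:lower}}\label{app:lower}

By Lemma~\ref{lem:scalar}, $\tau_*$ and $\alpha_*$ lie in $[c,C]$ for all $\ts\in\cF_p(\xi)$.

\medskip\noindent(a) We choose integers $M_l\ge0$, for $l\ge1$, that vanish except as follows.
\begin{itemize}
\item If $p<4$: $M_l=1$ for $l\le cN^{1/(p+1)}$.
\item If $p=4$: $M_l=\lfloor c(N/\log N)^{1/5}/l\rfloor$.
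\item If $p>4$: $M_1=\lfloor cN^{1/5}\rfloor$.
\end{itemize}
For $c$ small, $\sum_lM_l^5(2l)^p\le N\min(1,\xi^p)$, and $M:=\sum_lM_l$ is of order $N\varepsilon_p(N)$. In each interval $[2l-1,2l)$, place $M_l$ \emph{atoms} with spacing $1/M_l$. Give each such atom $a$ the multiplicity $m_a=M_l^4$. Let $\ts$ list the atoms with their multiplicities, completed by zeros. Then $\ts\in\cF_p(\xi)$, and each atom $a$ is at distance at least $m_a^{-1/4}$ from every other value taken by $\ts$.

Let $h(x)=\min(x_+,1)$ and
\[
D_a(g)=\frac1{\sqrt{m_a}}\sum_{i:\ts_i=a}\Big(h\big(\theta^\circ_{\lambda,i}(g)-a\big)-\E h\big(\theta^\circ_{\lambda,i}(G)-a\big)\Big).
\]
Here $h(\theta^\circ_{\lambda,i}-a)$ equals $0$ if $g_i\le0$, and $1$ if $g_i\ge\alpha_*+1/\tau_*$. So the summands are bounded, with variance at least $c$. The Paley--Zygmund inequality gives $\P(|D_a(G)|\ge c)\ge c$. The $D_a(G)$ are independent, so $\sum_a|D_a|\ge cM$ outside a set of $\gamma$-measure $e^{-cM}$.

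Fix $g$. Define $f(x,a)=\operatorname{sign}(D_a)\,h(x-a)/\sqrt{m_a}$ for atoms $a$, and $f(x,0)=0$. Then
\[
|f(x,a)-f(x',a)|\le\frac{|x-x'|}{\sqrt{m_a}},\qquad|f(x,a)-f(x',a')|\le2|a-a'|^2\quad\text{for }a\ne a'.
\]
Integrate against an optimal coupling of $N\hmu_{(\theta^\circ_\lambda(g),\ts)}$ and $N\mu_\lambda^*$, of cost $\sC$. The mass that stays at the atom $a$ is at most $m_a$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_a|D_a|\le\sqrt{M\sC}+2\sC .
\]
Therefore $\sC\ge c_2M$ outside a set of measure $e^{-cM}$.

Add to this set the set $\{\cE>c_3\sqrt M\}$, with $\cR$ as in Lemma~\ref{lem:E}(a) and $c_3$ small. By Theorem~\ref{th:exact}, $\bar g_\lambda$ lies in the union with probability at most $C\sqrt ne^{-cM}\le e^{-c'M}$. Otherwise Proposition~\ref{prop:stab} gives
\[
\sqrt N\,W_2\big(\hmu_{(\hth_\lambda,\ts)},\mu^*_\lambda\big)\ge\sqrt{c_2M}-Cc_3\sqrt M\ge c\sqrt M .
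\]

\medskip\noindent(b) Let $\P$ and $\P'$ be the laws of $(X,y)$ when $\ts=0$ and when $\ts=(a,\dots,a)$, where $a=C_3\sqrt\epsilon\le\xi$. Under $\P'$, the first marginal of $\mu_\lambda^*$ has mean
\[
\E\,\eta(a+\tau_*Z;\alpha_*\tau_*)\ge a\,\P(|Z|>\alpha_*)\ge2\sqrt\epsilon
\]
if $C_3$ is large. By Theorem~\ref{th:main}, the event $\mathcal A=\{\frac1N\sum_i\hth_{\lambda,i}\ge\sqrt\epsilon\}$ has $\P'(\mathcal A)\ge1/2$. The Kullback--Leibler divergence of $\P'$ from $\P$ is $Na^2/(2\sigma^2)$. The data processing inequality gives
\[
\tfrac12\log\frac1{\P(\mathcal A)}\le\frac{Na^2}{2\sigma^2}+\log2,
\]
so $\P(\mathcal A)\ge e^{-CN\epsilon}$. When $\ts=0$, the first marginal of $\mu^*_\lambda$ is centered, and $\mathcal A$ implies $W_2(\hmu_{(\hth_\lambda,\ts)},\mu_\lambda^*)^2\ge\epsilon$. \qed

\end{document}
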